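\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Quantitative Cycle Selection Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\subset\R^k$ be a locally closed semi-algebraic set described by $s$ polynomials of degree at most $d$. We show that for every $j$ there is an algebraic set $V$, of dimension at most $j$ and degree $(sd)^{k^{O(1)}}$, such that every class in $H_j(S,\Z/2)$ is represented by a cycle in $S\cap V$. The exponent does not depend on $j$. It is $O(k^2)$ for basic sets and $O(k^3)$ for sets given by closed formulas. The previous bound valid for all $j$ comes from triangulation and is doubly exponential in $k$. We deduce an extension of the quantitative curve selection lemma to all the homology of a link, and singly exponential bounds on the degree of fillings and on the volume of cycles.
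\end{abstract}

\maketitle

\section{Introduction and statement}

Throughout the paper, homology and cohomology have coefficients in $\Z/2$. Semi-algebraic sets are real and algebraic sets are complex. We start from a classical fact.

\begin{theorem}[Cycle Selection Lemma]\label{thm:classical}
Let $S\subset\R^k$ be semi-algebraic and let $j\ge0$. There is an algebraic set $V\subset\C^k$ of dimension at most $j$ such that every class in $H_j(S)$ is represented by a cycle in $S\cap V$.
\end{theorem}

For $j=0$ this selects a point in each connected component of $S$. Doing so on a sphere of infinitesimal radius around a point of $\bar S$ gives the Curve Selection Lemma. Basu and Roy \cite{BR} followed this route to obtain curves of degree $O(d)^{4k+3}$, improving the bound $d^{O(k^2)}$ of Jelonek and Kurdyka \cite{JK}. Our purpose is to bound the degree of $V$ for every $j$.

The usual proof of Theorem \ref{thm:classical} triangulates $S$ and takes the Zariski closure of a $j$-skeleton. If $S$ is described by $s$ polynomials of degree $d$, it gives the degree $(sd)^{2^{O(k)}}$ (see \cite[Chapters 5 and 11]{BPR}), although the Betti numbers of $S$ are only singly exponential in $k$. Basu and Percival \cite{BP} obtained $(sd)^{O(k^2)}$ for $j=1$ and sets given by closed formulas. They pointed out that no singly exponential representatives were known in higher degrees. Motivated by the ``basic lemma'' of complex algebraic geometry \cite{Nori}, they conjectured that there are closed subsets $Z^{(j)}\subset S$, of dimension at most $j$ and complexity $(sd)^{O(k^{j+1})}$, with $H_q(S,Z^{(j)})=0$ for $q\le j$. That bound is still doubly exponential when $j$ is proportional to $k$. So is the bound $(sd)^{k^{O(j)}}$ of Basu and Karisani \cite{BK} for an abstract simplicial model of $S$ up to degree $j$. We prove a singly exponential bound for all $j$ at once.

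The statement uses the following terminology.

\begin{definition}
Let $\cP\subset\R[X_1,\dots,X_k]$ be finite. A set is \emph{$\cP$-semi-algebraic} if it is defined by a Boolean combination of conditions $P>0$, $P<0$, $P=0$ with $P\in\cP$. It is \emph{$\cP$-closed} if it is defined from conditions $P\ge0$, $P\le0$ using only conjunctions and disjunctions. It is \emph{$\cP$-basic} if it is defined by a conjunction of conditions of these five kinds.
\end{definition}

\begin{definition}
The \emph{degree} of an algebraic set is the sum of the degrees of its irreducible components. An algebraic set $V\subset\C^k$ \emph{carries} $H_j(S)$ if $\dim V\le j$ and the map $H_j(S\cap V)\to H_j(S)$ is surjective.
\end{definition}

We use the standard properties of the degree \cite{Heintz}. It satisfies B\'ezout's inequality. Neither degree nor dimension increases on passing to the closure of a linear image. A subset of $\C^n$ defined by equations of degree at most $e$ has degree at most $e^n$, and a set of degree $D$ is defined by equations of degree at most $D$.

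Here is our main result. All implied constants are absolute, and $k,d\ge2$.

\begin{theorem}[Quantitative Cycle Selection Lemma]\label{thm:main}
Let $\cP\subset\R[X_1,\dots,X_k]$ consist of $s\ge1$ polynomials of degree at most $d$, and let $S$ be a locally closed $\cP$-semi-algebraic set. For every $j\ge0$, the group $H_j(S)$ is carried by an algebraic set of degree at most
\begin{enumerate}
\item[(a)] $(4sd+8)^{(k+2)^2}$ if $S$ is $\cP$-basic;
\item[(b)] $(sd)^{O(k^3)}$ if $S$ is $\cP$-closed;
\item[(c)] $(sd)^{k^{O(1)}}$ in general.
\end{enumerate}
\end{theorem}

Exponential growth cannot be avoided. For $1\le j<k$, let $S$ be the product of the unit sphere in $\R^{j+1}$ with the grid $\{1,\dots,d\}^{k-j-1}$. Then $V$ must contain $d^{k-j-1}$ distinct irreducible quadrics of dimension $j$.

\begin{remark}
The conjecture of \cite{BP} concerns any coefficient field, and it also asks for injectivity on homology below degree $j$ and for an algorithm. Theorem \ref{thm:main} gives its surjectivity assertion over $\Z/2$, with the exponent $O(k^{j+1})$ replaced by $O(k^3)$ for $j\ge2$. Fillings are treated separately in Theorem \ref{thm:fill}. We give no algorithm, and we make no claim for other coefficients: the proof uses complex conjugation in an essential way.
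\end{remark}

Theorem \ref{thm:main} will be derived from the case of the complement of a hypersurface.

\begin{theorem}[Cycles avoiding a hypersurface]\label{thm:open}
Let $g\in\R[X_1,\dots,X_n]$, $n\ge1$, be nonzero and of degree at most $\delta$. For every $j\ge0$, the group $H_j(\{x\in\R^n\mid g(x)\ne0\})$ is carried by an algebraic set of degree at most $(2\delta+4)^{(n+2)^2}$.
\end{theorem}

\section{Proving Theorem \ref{thm:open}}

We replace $\{g\neq0\}$ by the real part of a smooth complex hypersurface $X$ of dimension $n$, whose reduced homology is concentrated in degree $n$. We find a subset $A\subset X$ of real dimension at most $n$ and small degree, which has the same homology as $X$. Any $n$-cycle in $A$ then has small degree automatically. Using conjugation, we raise a real $j$-cycle to an $n$-cycle of $A$ by successive fillings. We then come back down by cutting with hyperplanes, which does not increase the degree.

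The construction of $A$ is a form of Lefschetz's method of iterated pencils; see \cite{Nori} and \cite{LPV} for other uses of it. The successive fillings are those of Kalinin's spectral sequence, in the geometric form due to Viro \cite[Appendix A.2]{DK}. Polynomials with a Fermat leading form play a similar role in \cite[Chapter 12]{BPR}.

\subsection{A spine of small degree}

\begin{notation}
Fix an even integer $e\ge4$. For $r\geq1$, let $\cG_r$ be the affine space of complex polynomials
\[
G=z_1^e+\dots+z_r^e+(\text{terms of degree}<e).
\]
The leading forms of the partial derivatives of $G$ are $ez_l^{e-1}$. Hence the quotient of $\C[z]$ by these derivatives has as a basis the monomials with all exponents at most $e-2$. Let $\Delta(G)$ be the determinant of multiplication by $G$ on this quotient. It is a polynomial with rational coefficients in the coefficients of $G$. It vanishes exactly when $G$ and its derivatives have a common zero.
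\end{notation}

\begin{lemma}\label{lem:infinity}
Let $b\mapsto G_b$ be a smooth map with bounded image from a manifold $B$ to $\cG_r$. For $E\subset B$ put
\[
Z_E=\{(b,z)\mid b\in E,\ G_b(z)=0\},\qquad Z_E^\rho=Z_E\cap\{|z|\le\rho\}.
\]
\begin{enumerate}
\item[(a)] For all large $\rho$ and all $E\subset B$, the set $Z_E^\rho$ is a deformation retract of $Z_E$.
\item[(b)] The projection $Z_B\to B$ is locally trivial over $\{b\mid\Delta(G_b)\ne0\}$.
\end{enumerate}
Moreover, if $G\in\cG_r$ and $\Delta(G)\neq0$, then $\tilde H_q(\{G=0\})=0$ for $q<r-1$.
\end{lemma}

\begin{proof}
As $\rho\to\infty$, the function $\rho^{-e}G_b(\rho z)$ tends to $\sum z_l^e$ in the $C^1$ topology on the unit sphere, uniformly in $b$. Zero is a regular value of the restriction of $\sum z_l^e$ to that sphere. So for large $\rho$ the map
\[
(b,|z|):Z_B\cap\{|z|\ge\rho\}\longrightarrow B\times[\rho,\infty)
\]
is a proper submersion. Lifting the unit vector field on $[\rho,\infty)$ gives a flow which preserves $b$, and this proves (a). For (b), apply Ehresmann's theorem for manifolds with boundary to $Z_B^\rho$, and extend the trivialization along the flow.

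The set $\{\Delta\ne0\}\subset\cG_r$ is connected. By (b), all its members have homeomorphic zero sets. One of these is $\{\sum z_l^e=1\}$, which has the homotopy type of a bouquet of $(r-1)$-spheres \cite[Theorem 9.1]{Milnor}.
\end{proof}

\begin{notation}\label{not:spine}
Let $F\in\cG_{n+1}$ have real coefficients and satisfy $\Delta(F)\ne0$, and put $X=\{F=0\}\subset\C^{n+1}$. For $1\le i\le n$ and $p\in\C^i$, the polynomial $F(p,\cdot)$ belongs to $\cG_{n+1-i}$. Let $X_p$ be its zero set, and put $\Delta_i(p)=\Delta(F(p,\cdot))$. For $p\in\C^{i-1}$, let
\[
T_i(p)=\bigcup_{c\,:\,\Delta_i(p,c)=0}[0,c]\ \subset\C
\]
be the star formed by the segments from $0$ to the roots of $\Delta_i(p,\cdot)$. Finally, define
\[
A=\{x\in X\mid x_i\in T_i(x_1,\dots,x_{i-1})\text{ for }1\le i\le n\}.
\]
\end{notation}

\begin{lemma}\label{lem:monic}
The real polynomial $\Delta_i$ has total degree $e_i=e(e-1)^{n+1-i}$, and it is monic of degree $e_i$ in $x_i$.
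\end{lemma}

\begin{proof}
Reduction modulo the derivatives $\partial F/\partial x_l$, $l>i$, does not increase the total degree in $x_1,\dots,x_{n+1}$. Let $\beta,\beta'$ be basis monomials. The coefficient of $\beta'$ in the reduction of $F\beta$ is therefore a polynomial in $x_1,\dots,x_i$ of degree at most $e+\deg\beta-\deg\beta'$.

The homogeneous parts of exactly these degrees form the matrix of multiplication by $\sum_l x_l^e$ modulo $(x_l^{e-1})_{l>i}$. This is the scalar matrix $x_1^e+\dots+x_i^e$. So the leading form of $\Delta_i$ is $(x_1^e+\dots+x_i^e)^{(e-1)^{n+1-i}}$.
\end{proof}

We identify $\C^{n+1}$ with $\R^{n+1}\times\R^{n+1}$ by $x=u+\sqrt{-1}\,v$.

\begin{proposition}\label{prop:spine}
The set $A$ is compact, semi-algebraic and invariant under conjugation. In addition:
\begin{enumerate}
\item[(a)] $A\cap\R^{n+1}=X\cap\R^{n+1}$;
\item[(b)] $A$ lies in an algebraic subset of $\C^{2n+2}$ of dimension at most $n$ and degree at most $e^{n^2+4n+2}$;
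\item[(c)] $\tilde H_q(A)=0$ for $q<n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Theta_i(t,x)=t^{e_i}\Delta_i(x_1,\dots,x_{i-1},x_i/t)$. By Lemma \ref{lem:monic}, this is a real polynomial of degree at most $2e_i$, monic in $x_i$. The condition $x_i\in T_i(x_1,\dots,x_{i-1})$ says that $\Theta_i(t,x)=0$ for some $t\in[0,1]$. The equations $\Theta_1,\dots,\Theta_n,F$ are monic in $x_1,\dots,x_{n+1}$ in turn, so $A$ is the projection of a compact semi-algebraic set. It is invariant because the equations are real.

(a) Let $x\in X$ be real, let $1\le i\le n$, and put $p=(x_1,\dots,x_{i-1})$. Since $e$ is even, the real zero set of $F(p,\cdot)$ is compact. Let $c\le c'$ be the extreme values of the $i$-th coordinate on it. At a point where one of them is attained, the implicit function theorem forces $\partial F/\partial x_l=0$ for all $l>i$. So $c$ and $c'$ are roots of $\Delta_i(p,\cdot)$, and $x_i\in[c,c']\subset T_i(p)$.

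(b) Let $\Gamma\subset\C^n\times\C^{n+1}\times\C^{n+1}$ be the set of $(t,x,x')$ satisfying
\[
F(x)=F(x')=0,\qquad \Theta_i(t_i,x)=\Theta_i(t_i,x')=0\quad(1\le i\le n).
\]
Its fibres over $t$ are finite, so $\dim\Gamma\le n$. By B\'ezout's inequality,
\[
\deg\Gamma\le e^2\prod_{i=1}^n(2e_i)^2\le e^2\,4^n\,e^{n^2+3n}\le e^{n^2+4n+2}.
\]
If $x\in A$, then $(t,x,\bar x)\in\Gamma$ for some $t\in[0,1]^n$. So $A$ lies in the closure of the image of $\Gamma$ under the linear map $u=(x+x')/2$, $v=(x-x')/(2\sqrt{-1})$.

(c) For $p\in\C^i$, let $A_p\subset X_p$ be the compact set defined by the conditions $x_l\in T_l(x_1,\dots,x_{l-1})$ for $i<l\le n$. For $i=0$ we read $A_p=A$ and $X_p=X$. We show by descending induction on $i$ that restriction $H^*(X_p)\to H^*(A_p)$ is an isomorphism. The case $i=0$ and the last assertion of Lemma \ref{lem:infinity} then give (c).

For $i=n$ the two sets are equal. Assume the assertion for some $i\ge1$, and let $p\in\C^{i-1}$. Put $T=T_i(p)$. We use the notation of Lemma \ref{lem:infinity} for the family $G_b=F(p,b,\cdot)$, $b\in\C$, so that $X_p=Z_\C$.

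Let $T^\eps$ be the closed $\eps$-neighbourhood of $T$, with $0<\eps\le1$. It is a finite union of compact convex neighbourhoods of $0$. Hence $\C\setminus\operatorname{int}T^\eps$ is homeomorphic to $\partial T^\eps\times[0,\infty)$. This set contains no root of $\Delta_i(p,\cdot)$, so $Z_\C\to\C$ is a fibre bundle over it by Lemma \ref{lem:infinity}(b). It follows that $Z_{T^\eps}$ is a deformation retract of $X_p$.

Choose $\rho$ as in Lemma \ref{lem:infinity}(a) for an open disc containing $T^1$, and large enough that $A_p\subset Z_T^\rho$. Then $H^*(X_p)\to H^*(Z^\rho_{T^\eps})$ is an isomorphism for every $\eps$. The compact sets $Z^\rho_{T^\eps}$ decrease to $Z_T^\rho$. By continuity of \v Cech cohomology, which agrees with singular cohomology on semi-algebraic sets, $H^*(X_p)\to H^*(Z_T^\rho)$ is an isomorphism.

Finally, $A_p\subset Z_T^\rho$ are compact spaces over $T$. Their fibres at $b$ are $A_{(p,b)}$ and $Z_{\{b\}}^\rho$, and the latter is a deformation retract of $X_{(p,b)}$. By induction the inclusion is a cohomology isomorphism on every fibre. Proper base change and the Leray spectral sequence show that $H^*(Z_T^\rho)\to H^*(A_p)$ is an isomorphism.
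\end{proof}

\subsection{Descent to the real points}

\begin{proposition}\label{prop:descent}
Let $A\subset\R^N\times\R^N$ be a compact semi-algebraic set invariant under $\sigma(u,v)=(u,-v)$, and put $B=A\cap\{v=0\}$. Suppose that $A$ lies in an algebraic set $V\subset\C^{2N}$ of dimension at most $n$ and degree at most $D$, and that $\tilde H_q(A)=0$ for $q<n$. Then, for every $j$, the group $H_j(B)$ is carried by an algebraic set of degree at most $D+1$.
\end{proposition}

\begin{proof}
For $j\ge n$ take $V$ itself. Assume from now on that $j<n$ and $B\neq\emptyset$.

\emph{The hyperplane sections.} Let $E=\{v=0\}\subset\C^{2N}$, and let $V_0$ be the union of the components of $V$ not contained in $E$. We define $W_r$ and $V_r$ for $r=1,\dots,n$ in turn. Choose a real linear form $\ell_r$ in $v$ which does not vanish identically on any component of $V_{r-1}$. This is possible because each component excludes only a proper subspace of forms. Put
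\[
W_r=V_{r-1}\cap\{\ell_r=0\},
\]
and let $V_r$ be the union of the components of $W_r$ not contained in $E$. Then
\[
\dim W_r\le n-r,\qquad \deg W_r\le D,\qquad W_r\setminus E\subset V_r .
\]
We shall prove that every $j$-cycle $z$ of $B$, taken to be reduced if $j=0$, is homologous in $B$ to a cycle in $W_{n-j}$. This suffices, after adding one point of $B$ to $W_n$ when $j=0$.

\emph{Chains.} Take a semi-algebraic triangulation of $A$ on which $\sigma$ acts simplicially, and in which $B$ and the sets $A\cap\{\ell_r=0\}$ are subcomplexes. To obtain one, triangulate the image of $A$ under $(u,v)\mapsto(u,(v_av_b)_{a,b})$ compatibly with the images of these sets, subdivide barycentrically, and lift.

Call a simplex \emph{real} if it lies in $B$, and call a chain real if its simplices are real. The involution fixes the real simplices and exchanges the others in pairs. Put $\nu=1+\sigma$. Since the coefficients are in $\Z/2$, we have $\nu^2=0$, and a chain $\nu a$ contains no real simplex. A chain killed by $\nu$ has the form $b+\nu a$ with $b$ real. We may assume that $z$ is simplicial.

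\emph{Going up.} There are $q$-chains $y_q$ of $A$, for $j<q\le n$, with
\[
\partial y_{j+1}=z,\qquad \partial y_{q+1}=\nu y_q\quad(j<q<n).
\]
Indeed, $\nu z=0$ and $\nu^2=0$ show that each $\nu y_q$ is a cycle, and reduced cycles of dimension less than $n$ bound in $A$.

\emph{Going down.} For $q=n,n-1,\dots,j+1$ we construct a $q$-cycle $w_q$ and a $(q+1)$-chain $a_{q+1}$ such that
\begin{enumerate}
\item[(i)] the non-real simplices of $w_q$ lie in $V_{n-q}$;
\item[(ii)] the sum of the non-real simplices of $w_q$ is $\nu(y_q+\partial a_{q+1})$.
\end{enumerate}
We start with $w_n=\nu y_n$ and $a_{n+1}=0$. Suppose $w_q$ and $a_{q+1}$ are given, and put $r=n-q+1$.

Since $\dim W_r<q$, no $q$-simplex lies in $W_r$. By (i), the form $\ell_r$ thus has a constant nonzero sign on the interior of each non-real simplex of $w_q$, and $\sigma$ reverses this sign. Let $h$ be the sum of those simplices for which the sign is positive. By (ii), $\nu h=\nu(y_q+\partial a_{q+1})$. Hence
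\[
h+y_q+\partial a_{q+1}=b+\nu a_q
\]
for some $q$-chains $a_q$ and $b$, with $b$ real. Define
\begin{equation}\label{eq:down}
w_{q-1}=\partial h=\partial y_q+\partial b+\nu\,\partial a_q .
\end{equation}

The chain $h$ is supported in $V_{r-1}\cap\{\ell_r\ge0\}$. Let $\tau$ be a $(q-1)$-simplex with $\ell_r>0$ on its interior. Every simplex of $w_q$ having $\tau$ as a face belongs to $h$. So $\tau$ has the same coefficient in $\partial h$ as in $\partial w_q=0$. Therefore $w_{q-1}$ is supported in $W_r$, and its non-real simplices lie in $V_r$.

If $q-1>j$, then $\partial y_q=\nu y_{q-1}$, and \eqref{eq:down} gives (ii) for $w_{q-1}$. If $q-1=j$, then $\partial y_q=z$, and \eqref{eq:down} shows that the real simplices of $w_j$ add up to $z+\partial b$. This cycle is homologous to $z$ in $B$ and is supported in $W_{n-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Put $\Omega=\{g\ne0\}\subset\R^n$ and $e=2\delta+4$. As $H_j(\Omega)$ is finite dimensional, there is a compact set $L\subset\Omega$ such that $H_j(L)\to H_j(\Omega)$ is onto. Choose $\rho$ with $|x|<\rho$ on $L$, and put $f=g^2(\rho^2-|x|^2)$. Choose $M>0$ with $Mf>2+\sum_{i\le n} x_i^e$ on $L$. Set
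\[
F=x_1^e+\dots+x_{n+1}^e+c-Mf(x_1,\dots,x_n)\in\cG_{n+1},
\]
with $0<c<2$ and $\Delta(F)\ne0$. The last condition excludes only finitely many $c$.

Let $B$ be the real zero set of $F$, and let $\pi$ forget the last coordinate. Then $f>0$ on $\pi(B)$, so $\pi(B)\subset\Omega$. Over $L$, the positive root in $x_{n+1}$ is a continuous section of $\pi|_B$. Thus $H_j(B)\to H_j(\Omega)$ is onto.

By Propositions \ref{prop:spine} and \ref{prop:descent}, $H_j(B)$ is carried by an algebraic subset of $\C^{2n+2}$ of degree at most $e^{n^2+4n+2}+1\le e^{(n+2)^2}$. The closure of its image under $(u,v)\mapsto(u_1,\dots,u_n)$ carries $H_j(\Omega)$.
\end{proof}

\section{Proving Theorem \ref{thm:main}}

Homology is additive over connected components. So the algebraic set of Theorem \ref{thm:open} also carries $H_j(\Omega)$ for any union $\Omega$ of components of $\{g\ne0\}$. We approximate a compact set by such unions, with $\deg g$ independent of the precision, and pass to the limit.

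The approximation is a quantitative relative of Mostowski's separation theorem \cite{Mostowski}. The use of products of polynomials to encode a sign vector in few signs is borrowed from Grigoriev \cite{Grigoriev}.

\begin{proposition}\label{prop:separation}
Let $Y\subset\R^k$ be a bounded semi-algebraic set described by $s$ polynomials of degree at most $d$. Let $K\subset\operatorname{int}Y$ be compact, and let $U\supset\bar Y$ be open. Write $\pi:\R^{k+1}\to\R^k$ for the projection. There are a nonzero real polynomial $g$ in $k+1$ variables, of degree $(sd)^{O(k)}$, and a union $\Omega$ of connected components of $\{g\ne0\}$, such that $\pi(\Omega)\subset U$ and $\pi|_\Omega$ has a continuous section over $K$.
\end{proposition}

\begin{proof}
We may assume that the polynomials $P_1,\dots,P_s$ describing $Y$ are nonzero. Let $f$ be their product.

\emph{Membership in $Y$ as a majority.} The number $N$ of sign vectors taken by $(P_1,\dots,P_s)$ on $\{f\ne0\}$ is $(sd)^{O(k)}$ \cite{Warren}. View these vectors in $(\Z/2)^s$. Let $r\ge0$ be minimal with $2^r>\binom N2$, so that $2^r\le N^2$. A random linear map $(\Z/2)^s\to(\Z/2)^r$ identifies two given distinct vectors with probability $2^{-r}$. So some such map is injective on our $N$ vectors. Its coordinates are the signs $\xi_1,\dots,\xi_r\in\{\pm1\}$ of $r$ subproducts of $f$.

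Hence there is a function $\chi:\{\pm1\}^r\to\{\pm1\}$ such that, on $\{f\ne0\}$, we have $x\in Y$ exactly when $\chi(\xi(x))=1$. Its Fourier expansion is
\[
2^r\chi(\xi)=\sum_{I\subset\{1,\dots,r\}}c_I\prod_{i\in I}\xi_i,\qquad c_I\in\Z,\quad |c_I|\le2^r.
\]
Each $\prod_{i\in I}\xi_i$ is again the sign of a subproduct $Q_I$ of $f$. Form a list with $|c_I|$ copies of $\operatorname{sign}(c_I)Q_I$ for each $I$. Its length $w$ is at most $N^4$, and its members have degree at most $sd$. Where $f\neq0$, more than half of them are positive if $x\in Y$, and more than half are negative if $x\notin Y$.

\emph{Removing the condition $f\ne0$.} Put $M=k(w+1)+1$. Choose $v_1,\dots,v_M\in\R^k$ so small that $K-v_a\subset Y$ and $Y+v_a\subset U$ for every $a$. We also require that at each $x$ at most $k$ of the numbers $f(x-v_a)$ vanish. This holds for a generic choice, because the $(k+1)$-tuples of vectors admitting a common zero form a set of dimension at most $k+(k+1)(k-1)<k(k+1)$.

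Translate the list by each $v_a$ and concatenate, obtaining $R_1,\dots,R_m$ with $m=Mw$. At a point of $K$, the number of positive values is at least
\[
(M-k)\frac{w+1}2=\frac{m+1}2 .
\]
Likewise, at least $(m+1)/2$ values are negative at a point outside $U$. Put $l=\lceil m/2\rceil$. The $l$-th smallest of $R_1(x),\dots,R_m(x)$ is therefore positive on $K$ and negative outside $U$.

\emph{Separating the roots.} We use a device of Nuij \cite{Nuij}. If $p(u)$ has only real roots and $\eta>0$, then so does $p+\eta p'$. Each multiple root of $p$ has its multiplicity lowered by one, and all other roots of $p+\eta p'$ are simple. Thus
\[
p_\eta(x,u)=\Bigl(1+\eta\frac{\partial}{\partial u}\Bigr)^{m}\prod_{a=1}^m(u-R_a(x))
\]
has simple real roots $\mu_1(x)<\dots<\mu_m(x)$, which are continuous in $x$. As $\eta\to0$, they tend to the ordered values of the $R_a(x)$, uniformly on compact sets.

Choose $\rho$ with $|x|<\rho$ on $K$. For small $\eta$ we have $\mu_l>0$ on $K$ and $\mu_l<0$ on $\{|x|\le\rho\}\setminus U$. With $\mu_0=-\infty$, put
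\[
g=u\,(\rho^2-|x|^2)\,p_\eta,\qquad
\Omega=\{(x,u)\mid |x|<\rho,\ \max(0,\mu_{l-1}(x))<u<\mu_l(x)\}.
\]
Then $\deg g\le msd+3=(sd)^{O(k)}$, the set $\Omega$ is open and closed in $\{g\ne0\}$, and $\pi(\Omega)\subset U$. The midpoints of the fibres give a section over $K$.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $K\subset\R^k$ be a compact semi-algebraic set. Suppose that for every open $U\supset K$ there is an algebraic set $V_U$, of dimension at most $j$ and degree at most $D$, such that the image of $H_j(U\cap V_U)$ in $H_j(U)$ contains the image of $H_j(K)$. Then $H_j(K)$ is carried by an algebraic set of degree at most $D$.
\end{proposition}

\begin{proof}
Let $U_m$ be the open $1/m$-neighbourhood of $K$, and put $V_m=V_{U_m}$. The effective cycles of a given dimension and degree in $\mathbb P^k(\C)$ form a projective variety, and incidence between a point and the support of a cycle is a closed condition \cite[Chapter 4]{GKZ}. Apply this to the components of each dimension of the projective closures of the $V_m$. After passing to a subsequence, we get an algebraic set $V\subset\C^k$, of dimension at most $j$ and degree at most $D$, containing all accumulation points of sequences $x_m\in V_m$.

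By triangulation, there are an open set $U\supset K$ with a retraction $r:U\to K$, and an open set $U'\subset U$ which deformation retracts onto $K\cap V$. For large $m$ we have $U_m\subset U$ and $U_m\cap V_m\subset U'$. So the image in $H_j(U)$ of any class of $H_j(K)$ comes from $H_j(U')$, and hence from $H_j(K\cap V)$. Applying $r$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In each case we exhibit a family of compact sets $K\subset S$ such that every compact subset of $S$ lies in one of them. As $H_j(S)$ is finite dimensional, $H_j(K)\to H_j(S)$ is onto for some member of the family. It then suffices to verify the hypothesis of Proposition \ref{prop:limit} for this $K$, which we may assume nonempty.

(a) Replace each strict condition $\pm P>0$ by $\pm P\ge\theta$, with $\theta>0$, and add the condition $|x|^2\le\rho^2$. The resulting set $K$ is defined by inequalities $Q\ge0$ whose degrees add up to at most $2sd+2$. The sets $\Omega_\eps=\bigcap_Q\{Q+\eps>0\}$ form a basis of neighbourhoods of $K$. Each is a union of components of $\{\prod_Q(Q+\eps)\ne0\}$. Theorem \ref{thm:open} gives $V_U$ with $D=(4sd+8)^{(k+2)^2}$.

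(b) Let $K=S\cap\{|x|^2\le\rho^2\}$. Let $Y_\eps$ be obtained by relaxing each condition $Q\geq0$ in its description to $Q\ge-\eps$. These sets form a basis of compact neighbourhoods of $K$, and each is described by at most $2s+1$ polynomials of degree at most $d$.

Given $U$, choose $Y_\eps\subset U$ and apply Proposition \ref{prop:separation}. By Theorem \ref{thm:open}, $H_j(\Omega)$ is carried by an algebraic set $V\subset\C^{k+1}$ of degree
\[
\bigl((sd)^{O(k)}\bigr)^{(k+3)^2}=(sd)^{O(k^3)} .
\]
The inclusion $K\subset U$ factors through $\Omega$, by the section followed by $\pi$. So we can take for $V_U$ the closure of $\pi(V)$.

(c) Since $S$ is locally closed, $\bar S\setminus S$ is closed. We may therefore take
\[
K=\{x\in S\mid |x|\le\rho,\ |x-y|\ge\theta\text{ for all }y\in\bar S\setminus S\},
\]
and let $Y_\eps$ be the closed $\eps$-neighbourhood of $K$. The set $Y_\eps$ is defined by a formula with a bounded number of quantifier blocks, $O(k)$ variables and $O(s)$ polynomials of degree at most $d$. By quantifier elimination \cite[Theorem 14.16]{BPR}, it is described by $(sd)^{k^{O(1)}}$ polynomials of degree $d^{k^{O(1)}}$. These bounds do not depend on $\eps,\theta,\rho$, and we conclude as in (b).
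\end{proof}

\section{Consequences}

In this section $\cP$ consists of $s$ polynomials of degree at most $d$ in $k$ variables.

\subsection{Selecting cycles near a point}

The little paths of \cite{BR} meet every connected component of the link of a sign condition. We now do the same for the higher homology of the link.

\begin{theorem}[Local cycle selection]\label{thm:local}
Let $S$ be the realization of a sign condition on $\cP$, let $x\in\bar S$, and put $S_t=\{y\in S\mid |y-x|=t\}$. For every $j\ge1$ there is an algebraic set $W$, of dimension at most $j+1$ and degree $(sd)^{O(k^3)}$, such that $H_j(S_t\cap W)\to H_j(S_t)$ is surjective for all small $t>0$.
\end{theorem}

\begin{proof}
Assume $x=0$. Let $\cP_0\subset\cP$ be the set of polynomials which the sign condition requires to vanish. Put
\[
R=\prod_{P\in\cP\setminus\cP_0}P^2,\qquad \Phi_t(y)=\sum_{P\in\cP_0}P(y)^2+(|y|^2-t^2)^2 .
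\]
The set $S$ is open and closed in $\{P=0\ (P\in\cP_0),\ R>0\}$. So we may replace $S$ by this larger set, and then $S_t=\{\Phi_t=0,\ R>0\}$.

We first find an even integer $N=(sd)^{O(k)}$ such that, for small $t>0$, the inclusion of
\[
K_t=\{\Phi_t=0,\ R\ge t^N\}
\]
in $S_t$ is a homology isomorphism.

Consider the triples $(t,\eta,\theta)\in\C^3$ such that $(\eta,\theta)$ is a critical value of $(\Phi_t,R):\C^k\to\C^2$. They form the projection of a subset of $\C^{k+3}$ defined by equations of degree at most $4sd$. By Sard's theorem this projection is not Zariski dense. So a nonzero polynomial $G$ of degree at most $(4sd)^{k+3}$ vanishes on it. Write
\[
G=\eta^aG_1,\qquad G_1(t,0,\theta)=\theta^bG_2(t,\theta),\qquad G_2(t,0)\not\equiv0,
\]
and take for $N$ the least even integer greater than $\deg G$. The order of $G_2(t,0)$ at $0$ is less than $N$. So for small $t>0$ we have $G_2(t,\theta)\neq0$ for $0\le\theta\le t^N$. For small $t$ it is also true that $R$ has no critical value in $(0,t^N]$.

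Fix such a $t$, and let $0<\theta<t^N$. For small $\eta>0$, the polynomial $G(t,\eta,\cdot)$ has no zero in $[\theta,t^N]$. Over this interval, $R$ is then a proper submersion both on $\{\Phi_t\le\eta\}$ and on its boundary $\{\Phi_t=\eta\}$. Hence $\{\Phi_t\le\eta,\ R\ge t^N\}$ is a deformation retract of $\{\Phi_t\le\eta,\ R\ge\theta\}$. Let $\eta\to0$, using continuity of cohomology, and then let $\theta\to0$. This proves the assertion about $K_t$.

Now let
\[
K=\{y\mid P(y)=0\ (P\in\cP_0),\ R(y)\ge|y|^N,\ |y|\le t_0\}.
\]
This compact set contains $0$ and meets the sphere of radius $t\le t_0$ in $K_t$. For small $t_0$ it is homeomorphic to the cone over $K_{t_0}$, by a map preserving the distance to $0$ \cite[Theorem 9.3.6]{BCR}. Its double
\[
\hat K=\{(y,u)\mid y\in K,\ |y|^2+u^2=t_0^2\}
\]
is a basic set described by at most $s+2$ polynomials of degree $(sd)^{O(k)}$. By Theorem \ref{thm:main}(a), $H_{j+1}(\hat K)$ is carried by some $V\subset\C^{k+1}$ of degree $(sd)^{O(k^3)}$.

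For $0<t<t_0$, the hyperplane $u=(t_0^2-t^2)^{1/2}$ cuts $\hat K$ into two closed contractible pieces which meet in a copy of $K_t$. The Mayer--Vietoris map $H_{j+1}(\hat K)\to H_j(K_t)$ is thus an isomorphism. Let $W$ be the closure of the projection of $V$ to $\C^k$. By naturality, the surjection $H_{j+1}(\hat K\cap V)\to H_j(K_t)$ factors through $H_j(K_t\cap W)$.
\end{proof}

The analogous statement for $j=0$ follows, with a better exponent, from the construction of little paths in \cite{BR}.

\subsection{Filling cycles}

\begin{theorem}[Degree of fillings]\label{thm:fill}
Let $T\subset S$ be $\cP$-semi-algebraic sets, with $T$ compact and $S$ locally closed. For every $j\ge1$ there is an algebraic set $V$, of dimension at most $j$ and degree $(sd)^{k^{O(1)}}$, such that
\[
H_j(S\cap V,T\cap V)\longrightarrow H_j(S,T)
\]
is surjective. In particular, if $\dim T<j$, then every simplicial $(j-1)$-cycle of $T$ which bounds in $S$ bounds a chain in $S\cap V$.
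\end{theorem}

\begin{proof}
Let $B$ be a closed ball containing $T$. Put
\[
C=(T\times[0,1])\cup(B\times\{1\}),\qquad S'=(S\times\{0\})\cup C .
\]
The set $S'$ is locally closed and $C$ is contractible. So $H_j(S')\to H_j(S',C)\cong H_j(S,T)$ is onto. Let $V'$ carry $H_j(S')$ as in Theorem \ref{thm:main}(c), and put $V=\{x\mid(x,0)\in V'\}$. The surjection $H_j(S'\cap V')\to H_j(S,T)$ factors through $H_j(S'\cap V',C\cap V')$. By excision this group is $H_j(S\cap V,T\cap V)$.

For the last assertion, replace a given filling by a chain in $S\cap V$ with the same relative class, using a common subdivision. The two boundaries are homologous in $T$. They are equal because $T$ has no $j$-simplex.
\end{proof}

For $j=1$ and $T$ a pair of points, this recovers the connecting paths of singly exponential degree provided by roadmaps \cite[Chapters 15 and 16]{BPR}.

\subsection{Volume of cycles}

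\begin{theorem}[Small representatives]\label{thm:volume}
Let $S\subset[-1,1]^k$ be a locally closed $\cP$-semi-algebraic set. Every class in $H_j(S)$ is represented by a semi-algebraic cycle whose support has $j$-dimensional volume at most $(sd)^{k^{O(1)}}$. The exponent can be taken to be $O(k^2)$ if $S$ is $\cP$-basic, and $O(k^3)$ if $S$ is $\cP$-closed.
\end{theorem}

\begin{proof}
Let $V$ be given by Theorem \ref{thm:main}. For each of the $\binom kj$ coordinate projections $V\to\C^j$, the fibre over almost every real point has at most $\deg V$ elements. By the area formula, the $j$-volume of $V\cap[-1,1]^k$ is at most the sum of the volumes of these projections, counted with multiplicity. This sum is at most $\binom kj2^j\deg V\le4^k\deg V$.
\end{proof}

The same argument bounds the volume of the fillings in Theorem \ref{thm:fill}. These estimates are higher-dimensional counterparts, with a larger exponent, of the bound of D'Acunto and Kurdyka \cite{DAK} on the geodesic diameter of a real algebraic set.

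\end{document}
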